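\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{tikz-cd}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Wide slices of inner fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevenson's stability theorem asserts that every inner fibration of simplicial sets induces left fibrations on wide slices. We show that this is false as stated, and that it holds for exactly those inner fibrations whose degenerate edges are cocartesian. The corrected theorem is proved from the definitions, using one lemma on horns and one pushout square. We also give a more elementary proof of the right cancellation property for inner anodyne maps.
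\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Recall (see Section 4.2.1 of \cite{HTT}) that the {\em wide join} $B\diamond D$ of simplicial sets $B$ and $D$ is obtained by gluing $\Delta^1\times B\times D$ to $B\sqcup D$ along the projections
\[
\{0\}\times B\times D\to B, \qquad \{1\}\times B\times D\to D.
\]
For $f\colon B\to X$, maps from $D$ to the {\em wide slice} $X^{f/}$ correspond to maps $B\diamond D\to X$ extending $f$. The ordinary join $B\star D$ gives rise to the ordinary slice $X_{f/}$ in the same way. Consider maps
\[
A\xrightarrow{u} B\xrightarrow{f} X\xrightarrow{p} Y
\]
in which $u$ is a monomorphism and $p$ is an inner fibration. They induce a map
\begin{equation}
\label{eq:q}
q\colon X^{f/}\to X^{fu/}\times_{Y^{pfu/}} Y^{pf/}.
\end{equation}

The analogue of $q$ for ordinary slices is a left fibration, by a theorem of Joyal (see \cite{J} and Proposition 2.1.2.1 of \cite{HTT}). Lurie proved that $q$ itself is a left fibration when $p$ is a categorical fibration (Proposition 4.2.1.6 of \cite{HTT}). The main result of Stevenson's paper \cite{S} (Theorem 1.2 there) asserts that, for every inner fibration $p$, the map $q$ is a left fibration, and that it is a trivial Kan fibration when $u$ is inner anodyne. That theorem cannot be proved in its stated generality, because its first assertion is false, already for $A=\emptyset$ and $B=\Delta^0$.

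\begin{theorem}
\label{thm:false}
There is an inner fibration $p\colon X\to Y$ of finite simplicial sets and a vertex $x$ of $X$ such that $X^{x/}\to X\times_Y Y^{p(x)/}$ is not a left fibration.
\end{theorem}

The inner fibration in question is the one that Campbell \cite{C1} found in answering a question of Joyal. We have not seen its consequence for wide slices recorded.

To repair the statement, recall that an edge $e$ of $X$ is {\em $p$-cocartesian} if every lifting problem for $p$ against $\Lambda^r_0\subset\Delta^r$, with $r\geq 2$ and with $\Delta^{\{0,1\}}$ sent to $e$, has a solution. We write $\id_x$ for the degenerate edge at a vertex $x$. As Campbell observed (see \cite{R}), such an edge need not be $p$-cocartesian. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $u$ be a monomorphism, let $p$ be an inner fibration, and let $q$ be the map~\eqref{eq:q}.
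\begin{enumerate}
\item The map $q$ is an inner fibration. If $u$ is inner anodyne then $q$ is a trivial Kan fibration.
\item If $\id_{f(b)}$ is $p$-cocartesian for every vertex $b$ of $B$ then $q$ is a left fibration.
\end{enumerate}
\end{theorem}

Part (1) contains the second assertion of Stevenson's theorem at full strength. The hypothesis of part (2) holds automatically if $Y$ is an $\infty$-category or if $p$ is a categorical fibration (Corollary~\ref{cor:cases}), so Lurie's result is included. The next theorem shows that this hypothesis is the right one.

\begin{theorem}
\label{thm:converse}
Let $p\colon X\to Y$ be an inner fibration and let $x$ be a vertex of $X$. If $X^{x/}\to X\times_Y Y^{p(x)/}$ is a left fibration then $\id_x$ is $p$-cocartesian. Consequently, $q$ is a left fibration for all monomorphisms $u$ and all $f$ if and only if every degenerate edge of $X$ is $p$-cocartesian.
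\end{theorem}

Thus Theorem~\ref{thm:main} establishes Stevenson's statement for every $p$ for which it is true.

The argument in \cite{HTT} rests on the Joyal model structure and on the theorem that $B\diamond D\to B\star D$ is a categorical equivalence. The argument in \cite{S} is a chain of reductions that uses a cancellation theorem, a gluing lemma and a criterion for a class to contain the left anodyne maps. We need none of these. A lifting problem for $q$ is a lifting problem for $p$ on a product, which can be solved one horn at a time, and each outer horn that occurs begins with an edge that the wide join collapses. The whole proof consists of Lemma~\ref{lem:horns}, its corollary and the square~\eqref{eq:pushout}. The use of products to study wide slices is familiar for $\infty$-categories (see for instance Section 4.6.4 of \cite{K}), and a square of the same kind appears in the proof of Theorem 1.4 of \cite{S}.

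The cancellation theorem just mentioned (Theorem 1.5 of \cite{S}) is not affected by the counterexample. We obtain a new proof of it on the way to Theorem~\ref{thm:converse}.

\begin{theorem}[\cite{S}]
\label{thm:cancel}
Let $A\subset B\subset C$ be simplicial sets. If $A\subset B$ and $A\subset C$ are inner anodyne then so is $B\subset C$.
\end{theorem}

Stevenson's proof uses Joyal's theorem on filling outer horns that begin with an equivalence, and a later proof by Campbell (Appendix A of \cite{C2}) uses a parametrised Joyal model structure. We keep Stevenson's idea of correcting a lift by extending a homotopy, but we use an interval for which the extension needs only inner horns.

Section~\ref{sec:inner} contains the combinatorics and the proof of Theorem~\ref{thm:cancel}. The other three theorems are proved in Section~\ref{sec:stability}, where we also show that a certain base change of $q$ is a left fibration for every inner fibration $p$. Our terminology is that of \cite{HTT}.

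\section{Inner anodyne maps}
\label{sec:inner}

We begin with the lemma behind Theorem~\ref{thm:main}. It combines known facts. The case $k>0$ is due to Joyal (see Section 2.3.2 of \cite{HTT}), the case $n=1$ is the usual filtration of a prism, and the case $k=0$, $n\geq 2$ is Tag 01DN of \cite{K}. A single pairing of simplices, in the manner of \cite{K} and \cite{M}, treats all the cases at once.

\begin{lemma}
\label{lem:horns}
Let $K\subset L$ be simplicial sets and let $0\leq k<n$. Then
\[
K\times\Delta^n\cup L\times\Lambda^n_k\subset L\times\Delta^n
\]
is a transfinite composite of pushouts of horn inclusions $\Lambda^r_i\subset\Delta^r$. For each of these, either $0<i<r$, or else $i=k=0$ and the simplex $\Delta^r\to L\times\Delta^n\to L$ equals $s_0\sigma$ for a simplex $\sigma$ of $L$ not in $K$.
\end{lemma}

\begin{proof}
By attaching the non-degenerate simplices of $L$ to $K$ one at a time, we reduce to the case where $K\subset L$ is $\partial\Delta^m\subset\Delta^m$. The non-degenerate simplices of $\Delta^m\times\Delta^n$ are the non-empty chains in the poset $[m]\times[n]$. Say that $(a,j)$ lies in column $a$ and row $j$. A chain is {\em missing} from the given subcomplex precisely when it meets every column and every row $j\neq k$.

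Let $c$ be a missing chain and let $(a,k+1)$ be its least element in row $k+1$. Call $v=(a,k)$ the {\em pivot} of $c$. The pivot is comparable with every element of $c$, and inserting or deleting it gives a missing chain with the same pivot. So the missing chains are partitioned into pairs $(c\setminus v,c)$, where $c$ contains its pivot $v=(a,k)$. Order the pairs by increasing size of $c$, then by decreasing $a$, breaking ties arbitrarily.

Fix such a pair and an element $w\neq v$ of $c$, and suppose that $c\setminus w$ is missing. If $w\neq(a,k+1)$, then $c\setminus w$ has pivot $v$, contains it, and is smaller than $c$. If $w=(a,k+1)$, then $c\setminus w$ has pivot $(a',k)$ with $a'>a$, and the larger chain in its pair is no larger than $c$. In both cases $c\setminus w$ belongs to an earlier pair. Hence, when the pairs are adjoined in order, each $c$ is attached along the horn formed by its faces $c\setminus w$ with $w\neq v$.

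The pivot is never the last element of $c$. If it is the first, then $a=0$ because $c$ meets column $0$, and $k=0$ because otherwise $c$ would have to meet row $0$. In that case $c$ begins with $(0,0)<(0,1)$. Its projection to $\Delta^m$ is then $s_0\sigma$, where $\sigma$ is surjective and so does not lie in $\partial\Delta^m$.
\end{proof}

\begin{corollary}[Joyal]
\label{cor:product}
If $A\subset B$ is inner anodyne then so is $K\times B\cup L\times A\subset L\times B$, for any $K\subset L$.
\end{corollary}

\begin{proof}
The monomorphisms $A\to B$ with this property form a weakly saturated class, which contains the inner horn inclusions by Lemma~\ref{lem:horns}.
\end{proof}

The rest of this section is needed only for Theorems~\ref{thm:converse} and~\ref{thm:cancel}. We use Joyal's elementary lemma on joins (Lemma 2.1.2.3 of \cite{HTT}): for $K\subset L$ and $M\subset N$, the inclusion
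\[
K\star N\cup L\star M\subset L\star N
\]
is inner anodyne if $K\subset L$ is right anodyne or $M\subset N$ is left anodyne.

Let $J$ be the nerve of the groupoid with objects $0$ and $1$ and exactly one arrow from each object to each object. The maps $e_m$ in the next proof are also studied, by means of special outer horns, in the appendix of \cite{DS}.

\begin{lemma}
\label{lem:J}
If a subcomplex $B\subset C$ contains every vertex of $C$ then the inclusion $\{0\}\times C\cup J\times B\subset J\times C$ is inner anodyne.
\end{lemma}

\begin{proof}
Put $E_m=\{0\}\times\Delta^m\cup J\times\partial\Delta^m$ and let $e_m$ be its inclusion into $J\times\Delta^m$. Since $C$ is built from $B$ by attaching simplices of positive dimension, it is enough to show that $e_m$ is inner anodyne for $m\geq 1$.

The non-degenerate simplices of $J$ are the alternating words in $0$ and $1$. We obtain $J$ from $\{0\}$ by attaching $01$, $010$, $0101,\ldots$ in turn along the horns $\Lambda^1_0$, $\Lambda^2_0$, $\Lambda^3_0,\ldots$. So $e_0\colon\{0\}\to J$ is left anodyne. It is isomorphic to its opposite, so it is also right anodyne.

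Let $m\geq 1$ and assume inductively that $e_{m-1}$ is left anodyne. Write $P=J\times\Delta^{m-1}$ and $D=\{0\}\times\Delta^{m-1}\subset P$. Separating the first vertex of $\Delta^m$ from the others identifies $J\times\Delta^m$ with $J\star P$, and then $e_m$ is the composite
\[
(\{0\}\star D)\cup \bigl(J\star(J\times\partial\Delta^{m-1})\bigr)\cup P
\ \subset\ (J\star E_{m-1})\cup P\ \subset\ J\star P.
\]
The first inclusion is a pushout of $\{0\}\star D\cup J\star\partial D\subset J\star D$, which is inner anodyne because $e_0$ is right anodyne. The second is inner anodyne because $e_{m-1}$ is left anodyne. Thus $e_m$ is inner anodyne, and in particular left anodyne.
\end{proof}

\begin{proposition}
\label{prop:correct}
Let $A\subset B\subset C$, where $A\subset B$ is inner anodyne and $B$ contains every vertex of $C$. Let $p\colon X\to Y$ be an inner fibration, and let $h\colon B\to X$ and $g\colon C\to Y$ satisfy $ph=g|B$. If $g$ has a lift to $X$ extending $h|A$, then it has a lift extending $h$.
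\end{proposition}

\begin{proof}
Consider the inclusions
\[
\{0\}\times C\cup J\times A\cup\{1\}\times B\ \subset\ \{0\}\times C\cup J\times B\ \subset\ J\times C.
\]
The first is a pushout of $\{0,1\}\times B\cup J\times A\subset J\times B$, where $\{0,1\}$ is discrete. So both are inner anodyne, by Corollary~\ref{cor:product} and Lemma~\ref{lem:J}. Map the three pieces on the left to $X$ by the given lift, by $h\circ\pr_A$ and by $h$, respectively. This map extends to a lift $J\times C\to X$ of $g\circ\pr_C$, whose restriction to $\{1\}\times C$ is the required lift of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Inner anodyne maps are bijective on vertices, so $B$ contains every vertex of $C$. Let $(h,g)$ be a lifting problem for an inner fibration against $B\subset C$. Since $A\subset C$ is inner anodyne, $g$ has a lift extending $h|A$, and Proposition~\ref{prop:correct} solves the problem. Hence $B\subset C$ is inner anodyne.
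\end{proof}

\section{Stability of inner fibrations}
\label{sec:stability}

We first give the counterexample.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Following \cite{C1}, let $\pi\colon\Delta^2\to Y$ be the quotient map that collapses $\Delta^{\{0,1\}}$ to a vertex $x$. Put $y=\pi(2)$, and let $e,e'\colon x\to y$ be the images of $\Delta^{\{0,2\}}$ and $\Delta^{\{1,2\}}$. Let $X\cong\Delta^1$ be the subcomplex generated by $e$, with inclusion $p\colon X\to Y$. The pullback of $p$ along $\pi$ is $\Lambda^2_0\subset\Delta^2$. This is a map between nerves of posets, and hence an inner fibration. Every simplex of $Y$ factors through $\pi$, so $p$ is an inner fibration too.

Define $\theta\colon\Delta^1\times\Delta^1\to\Delta^2$ by $\theta(0,j)=j$ and $\theta(1,j)=2$. Then $\pi\theta$ is constant at $x$ on $\{0\}\times\Delta^1$ and constant at $y$ on $\{1\}\times\Delta^1$. It therefore defines an edge of $X\times_Y Y^{x/}$ from $(y,e)$ to $(y,e')$. The source of this edge lifts to $X^{x/}$. Its target does not, since $e'$ is not an edge of $X$. So $X^{x/}\to X\times_Y Y^{x/}$ does not have the right lifting property against $\{0\}\subset\Delta^1$.
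\end{proof}

By adjunction, the example also refutes Theorem 1.3 of \cite{S}, which states that the inclusion $A\diamond D\cup B\diamond C\subset B\diamond D$ is inner anodyne whenever $C\subset D$ is left anodyne. The error is in the last step of the proof of that theorem, where certain maps $S_i\cap T_{i-1}\to S_i$ are said to be inner anodyne. For $n=i=1$ this map is the inclusion $p$ above. An inner fibration that is inner anodyne is an isomorphism, and $p$ is not.

We turn to the corrected theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $A$ as a subcomplex of $B$, and put
\[
L=\Delta^1\times B,\qquad K=\partial\Delta^1\times B\cup\Delta^1\times A.
\]
For any $C\subset D$ the square
\begin{equation}
\label{eq:pushout}
\begin{tikzcd}
K\times D\cup L\times C \arrow[r] \arrow[d,hook] & A\diamond D\cup B\diamond C \arrow[d,hook] \\
L\times D \arrow[r] & B\diamond D
\end{tikzcd}
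\end{equation}
is a pushout. Indeed, on either side the simplices outside the subcomplex are the triples $(t,\beta,\delta)$ of simplices of $\Delta^1$, $B$ and $D$ with $t$ non-constant, $\beta\notin A$ and $\delta\notin C$. By adjunction, a lifting problem for $q$ against $C\subset D$ is a lifting problem for $p$ against the right hand inclusion, in which the map to $X$ restricts to $f$ on $B$. It suffices to solve the induced problem against the left hand inclusion.

After reordering the factors, the left hand inclusion is
\[
(\partial\Delta^1\times D\cup\Delta^1\times C)\times B\ \cup\ (\Delta^1\times D)\times A\ \subset\ (\Delta^1\times D)\times B.
\]
If $u$ is inner anodyne then so is this map, by Corollary~\ref{cor:product}. Hence $q$ is a trivial Kan fibration in that case.

For general $u$, take $C\subset D$ to be $\Lambda^n_k\subset\Delta^n$ with $0\leq k<n$, and construct a lift by filling the horns of Lemma~\ref{lem:horns} in order. The inner horns can be filled because $p$ is an inner fibration. No others occur when $k>0$, which completes the proof of (1).

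Any other horn has the form $\Lambda^r_0\subset\Delta^r$, where $\Delta^r$ lies over $s_0\sigma$ for a simplex $\sigma$ of $L$ not in $K$. The $\Delta^1$-component of $\sigma$ is non-constant. So $r\geq 2$, and the first vertex of $\sigma$ is $(0,b)$ for some vertex $b$ of $B$. The edge $\Delta^{\{0,1\}}$ of the horn then lies in $\{(0,b)\}\times\Delta^n$, which is collapsed to $b$ in $B\diamond\Delta^n$. Its image in $X$ is therefore $\id_{f(b)}$, and under the hypothesis of (2) the horn can be filled.
\end{proof}

To verify the hypothesis in the standard cases we use Joyal's lifting theorem (see \cite{J} or Proposition 2.4.1.5 of \cite{HTT}): if $p\colon X\to Y$ is an inner fibration between $\infty$-categories then every equivalence in $X$ is $p$-cocartesian.

\begin{corollary}
\label{cor:cases}
The map~\eqref{eq:q} is a left fibration if $Y$ is an $\infty$-category, or if $p$ is a categorical fibration.
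\end{corollary}

\begin{proof}
The degenerate edges of $X$ are all $p$-cocartesian precisely when $p$ has the right lifting property against the inclusions
\[
\Lambda^r_0/\Delta^{\{0,1\}}\subset\Delta^r/\Delta^{\{0,1\}},\qquad r\geq 2.
\]
If $Y$ is an $\infty$-category then this holds by Joyal's lifting theorem. In any model category, a cofibration that lifts against all fibrations between fibrant objects is acyclic (Lemma 7.14 of \cite{JT}). So these inclusions are acyclic cofibrations in the Joyal model structure, and they lift against every categorical fibration.
\end{proof}

The hypothesis also holds for cocartesian fibrations over an arbitrary base (see \cite{R}, or the dual of Tag 01UJ of \cite{K}). If one wants no hypothesis on the inner fibration $p$, one can pass from the wide slice of $Y$ to the ordinary slice. The comparison map $B\diamond D\to B\star D$ sends a simplex $(t,\beta,\delta)$ to the join of $\beta|t^{-1}(0)$ and $\delta|t^{-1}(1)$, and it induces a map $Y_{pf/}\to Y^{pf/}$.

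\begin{proposition}
\label{prop:basechange}
For every monomorphism $u$ and every inner fibration $p$, the base change
\[
X^{f/}\times_{Y^{pf/}}Y_{pf/}\to X^{fu/}\times_{Y^{pfu/}}Y_{pf/}
\]
of $q$ is a left fibration.
\end{proposition}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}(2). The map $B\diamond\Delta^n\to Y$ now factors through $B\star\Delta^n$. Let $(t,\beta,\delta)$ be an $r$-simplex that is attached along an outer horn. We saw that $(t,\beta)=s_0\sigma$ and $t(0)=t(1)=0$. By the formula for the comparison map, the image of this simplex in $Y$ is $s_0\tau$ for some $\tau\colon\Delta^{r-1}\to Y$. The lifting problem for the horn thus factors through the pullback $X\times_Y\Delta^{r-1}\to\Delta^{r-1}$ of $p$ along $\tau$, and its first edge is degenerate there. Joyal's lifting theorem provides a filler.
\end{proof}

It remains to prove that the hypothesis of Theorem~\ref{thm:main}(2) is necessary in the sense of Theorem~\ref{thm:converse}.

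\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix $n\geq 1$ and put
\[
Z=\Delta^1\times\Delta^n,\qquad V=\partial\Delta^1\times\Delta^n\cup\Delta^1\times\Lambda^n_0.
\]
Write $i$ for the vertex $(0,i)$ of $Z$ and $i'$ for $(1,i)$, and let $\sigma_i$ be the chain $\{0,\ldots,i,i',\ldots,n'\}$. A chain lies outside $V$ precisely when it has both primed and unprimed elements and contains $j$ or $j'$ for each $j\geq 1$. These chains fall into the pairs
\[
(\sigma_0\setminus 0',\ \sigma_0),\qquad
(\sigma_i\setminus\{0,i\},\ \sigma_i\setminus 0),\qquad
(\sigma_i\setminus i,\ \sigma_i),\qquad
(\sigma_1\setminus 0,\ \sigma_1),
\]
where $2\leq i\leq n$. Adjoin the first pair to $V$. Then, for $i=n,n-1,\ldots,2$, adjoin the second pair followed by the third. Each step fills an inner horn. Indeed, deleting an element $j$ or $j'$ with $j\neq 0,i$ from $\sigma_i$ gives a chain in $V$; the chains $\sigma_0\setminus 0$ and $\sigma_n\setminus n'$ lie in $V$; and $\sigma_i\setminus i'=\sigma_{i+1}\setminus(i+1)$ for $i<n$. We obtain an inner anodyne inclusion $V\subset W$, where $W$ contains every chain except $\sigma_1\setminus 0$ and $\sigma_1$. Identify $\sigma_1$ with $\Delta^{n+1}$, so that $W\cap\sigma_1=\Lambda^{n+1}_0$.

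Let $\rho\colon Z\to\sigma_1$ be the order-preserving retraction that sends $2,\ldots,n$ to $1$ and sends $0'$ to $1'$. Suppose that the image of a chain under $\rho$ contains $\sigma_1\setminus 0$. Then the chain contains $2',\ldots,n'$, some $i\geq 1$ and some $j'$ with $j\leq 1$. Comparability forces $i=j=1$, so the chain contains $\sigma_1\setminus 0$ and does not lie in $W$. Hence $\rho(W)\subset\Lambda^{n+1}_0$.

Now let $h\colon\Lambda^{n+1}_0\to X$ and $g\colon\Delta^{n+1}\to Y$ form a lifting problem for $p$ with $h|\Delta^{\{0,1\}}=\id_x$. The map $h\rho\colon W\to X$ is constant at $x$ on $\{0\}\times\Delta^n$. So $h\rho|V$ and $g\rho$ form a lifting problem for $X^{x/}\to X\times_Y Y^{p(x)/}$ against $\Lambda^n_0\subset\Delta^n$. By hypothesis it has a solution, which gives a lift of $g\rho$ extending $h\rho|V$. Proposition~\ref{prop:correct}, applied to $V\subset W\subset Z$, yields a lift of $g\rho$ extending $h\rho|W$. Its restriction to $\sigma_1$ is a lift of $g$ extending $h$. Thus $\id_x$ is $p$-cocartesian.

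The last assertion of the theorem follows from this and Theorem~\ref{thm:main}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{C1}
A.~Campbell, {\em A counterexample in quasi-category theory}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 148} (2020), 37--40.

\bibitem{C2}
A.~Campbell, {\em Joyal's cylinder conjecture}, arXiv:1911.02631.

\bibitem{DS}
D.~Dugger and D.~I.~Spivak, {\em Mapping spaces in quasi-categories}, Algebr.\ Geom.\ Topol.\ {\bf 11} (2011), 263--325.

\bibitem{J}
A.~Joyal, {\em Quasi-categories and Kan complexes}, J.\ Pure Appl.\ Algebra {\bf 175} (2002), 207--222.

\bibitem{JT}
A.~Joyal and M.~Tierney, {\em Quasi-categories vs Segal spaces}, in Categories in algebra, geometry and mathematical physics, Contemp.\ Math.\ {\bf 431}, Amer.\ Math.\ Soc., 2007, 277--326.

\bibitem{HTT}
J.~Lurie, {\em Higher topos theory}, Annals of Mathematics Studies {\bf 170}, Princeton University Press, 2009.

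\bibitem{K}
J.~Lurie, {\em Kerodon}, \texttt{https://kerodon.net}.

\bibitem{M}
S.~Moss, {\em Another approach to the Kan--Quillen model structure}, J.\ Homotopy Relat.\ Struct.\ {\bf 15} (2020), 143--165.

\bibitem{R}
C.~Rezk, {\em Degenerate edges of Cartesian fibrations are Cartesian edges}, note available at \texttt{https://rezk.web.illinois.edu/degenerate-cartesian.pdf}.

\bibitem{S}
D.~Stevenson, {\em Stability for inner fibrations revisited}, Theory Appl.\ Categ.\ {\bf 33} (2018), 523--536. Statements and numbering are cited from arXiv:1608.07699.

\end{thebibliography}

\end{document}
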